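\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two Levels of the Signature Determine\\ Martingale Paths in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} The first two levels of the signature of a path are its endpoint $x$ and a matrix $L$ which records its L\'evy areas. We show that every continuous martingale whose variance is spread over at least $1/\eps$ directions at each instant is recovered from them, in its quadratic variation clock, by the single formula $t\mapsto x-e^{-tL^{-1}}x$, with mean square error $O(\sqrt\eps)$. This order is optimal, already for Brownian motion. It follows that an infinite-dimensional Wiener process is a function of its endpoint and its L\'evy areas, and that in every dimension $d\geq2$ iterated integrals of one-forms of length at most two determine the Brownian path. For $d=2,3$, length one does not suffice.
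\end{quote}

\section{Introduction}

Let $M=(M^1_t,\dots,M^d_t)_{0\le t\le1}$ be a continuous local martingale in $\R^d$ with $M_0=0$. Its signature is the family of iterated Stratonovich integrals
\[
[j_1\cdots j_n]=\int_{0<t_1<\dots<t_n<1}\circ dM^{j_1}_{t_1}\cdots\circ dM^{j_n}_{t_n},
\]
and those of length $n$ form its $n$-th level. This article concerns the first two levels, which we arrange as a column vector and a matrix:
\begin{equation}\label{xL}
x=M_1,\qquad L=\int_0^1\circ dM_t\,M_t^T,\qquad\text{that is, } L_{ij}=[ji].
\end{equation}
Integration by parts gives
\begin{equation}\label{shuffle}
L+L^T=xx^T,
\end{equation}
so the pair $(x,L)$ carries the same information as the endpoint and the L\'evy areas.

Iterated integrals are unchanged by a change of speed. We therefore measure time along $M$ by the clock $\kappa_t=\tr\langle M\rangle_t$, where $\langle M\rangle$ is the matrix of brackets.

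\begin{definition}
Let $0<\eps\le1$. We say that $M$ has effective dimension at least $1/\eps$ if, almost surely,
\[
\langle M\rangle_t-\langle M\rangle_s\le\eps\,(\kappa_t-\kappa_s)\,I\qquad\text{for all } s<t
\]
in the sense of symmetric matrices.
\end{definition}

In words, no direction ever receives more than a fraction $\eps$ of the instantaneous variance. The covariance may otherwise depend on the past in any way. Brownian motion in $\R^d$ has effective dimension $d$.

The question of what a signature remembers goes back to K.~T.~Chen \cite{Chen}, who treated piecewise regular paths. Hambly and Lyons \cite{HL} proved that it determines a rectifiable path up to tree-like pieces. Le Jan and Qian \cite{LQ} gave the first result for a rough process: the signature determines Brownian motion in $\R^d$, $d\ge2$, almost surely. Their method was extended to diffusions by Geng and Qian \cite{GQ} and to Gaussian processes by Boedihardjo and Geng \cite{BG}. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} then settled uniqueness for all weakly geometric rough paths.

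Behind this work lies the belief, recorded in \cite{LQ}, that the signature is a good \emph{summary} of a path. A summary has to be finite. However, the theorems above use all levels, and the inversion procedures of Lyons and Xu \cite{LX}, Geng \cite{Geng} and Chang and Lyons \cite{CL} let the level tend to infinity. For a fixed number of levels, the results known to us concern finite-dimensional families of paths. The closest is that of Pfeffer, Seigal and Sturmfels \cite{PSS}, who recover linear images of a fixed path, such as polygons with at most $d$ independent steps, from the third level. They point out that the second level is too small for that purpose. The singular values of the Brownian area matrix have recently been studied by Dela Cruz and Oberhauser \cite{DO}.

We prove that for martingales of large effective dimension the second level is enough, and that the path can be read from it by an explicit formula which does not involve the law of the process.

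Let $\Gamma$ be the set of real pairs $(x,L)$ satisfying (\ref{shuffle}). For such a pair, $Lv=0$ implies $x^Tv=0$ and $L^Tv=0$. Hence $L$ is an automorphism of $(\ker L)^\perp$, and this subspace contains $x$. We write $L^{-1}$ for the inverse on this subspace and put
\begin{equation}\label{Phi}
\Phi_t=\Phi_t(x,L)=x-e^{-tL^{-1}}x,\qquad t\ge0.
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants; in particular they do not depend on $d$.

\begin{theorem}\label{main}
Let $M$ have effective dimension at least $1/\eps$, suppose that $\kappa_1\le1$, and let $(x,L)$ be given by (\ref{xL}). Then
\[
E\int_0^1\big|M_t-\Phi_{\kappa_t}(x,L)\big|^2\,d\kappa_t\le C\sqrt\eps .
\]
\end{theorem}

The condition $\kappa_1\le1$ only fixes the scale. The martingale property, on the other hand, is essential. A Brownian bridge and its negative have the same law and the same pair $(x,L)$, in every dimension.

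The order $\sqrt\eps$ cannot be improved by any method, even one designed for Brownian motion alone.

\begin{theorem}\label{lower}
Let $W$ be a Brownian motion in $\R^d$, and let $(W_1,L)$ be its first two levels. Every process $\widehat W$ which is a measurable function of $(W_1,L)$ satisfies
\[
\frac1d\,E\int_0^1|W_t-\widehat W_t|^2dt\ge\frac c{\sqrt d}.
\]
For $\widehat W_t=W_1-e^{-t\,d\,L^{-1}}W_1$ the left-hand side is at most $C/\sqrt d$.
\end{theorem}

In infinite dimension the reconstruction becomes exact.

\begin{theorem}\label{infinite}
Let $B^1,B^2,\dots$ be standard real Brownian motions with respect to a common filtration, with $d\langle B^i,B^j\rangle_t=\rho^{ij}_t\,dt$. Suppose that the random matrices $(\rho_t^{ij})_{i,j\le d}$ have operator norm at most $\lambda_d$, where $\lambda_d$ is deterministic and $\lambda_d/d\to0$. Then the variables
\[
B^i_1,\qquad\int_0^1B^i_t\circ dB^j_t\qquad(i,j\ge1)
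\]
generate the same complete $\sigma$-algebra as the paths $(B^i_t)_{0\le t\le1}$, $i\ge1$.
\end{theorem}

Taking the $B^i$ independent, we see that a Wiener process whose covariance has infinite rank, or a space-time white noise, is a function of its terminal value and its L\'evy areas.

Finally we return to the setting of \cite{LQ}. Let $W$ be a Brownian motion in a fixed space $\R^d$, and let $\mathcal F_1$ be the complete $\sigma$-algebra which it generates on $[0,1]$. Le Jan and Qian observe that iterated Stratonovich integrals $[\alpha^1\cdots\alpha^k]$ of smooth one-forms along $W$ are functions of the signature. (See \cite[Lemma 1.3]{LQ}; the restriction to compact supports is removed by a cutoff.) They then recover the path from such integrals, of unbounded length $k$. Let $\mathcal H_k$ be the complete $\sigma$-algebra generated by those of length at most $k$.

\begin{theorem}\label{fixed}
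For every $d\ge2$ we have $\mathcal H_2=\mathcal F_1$, and it suffices to use the forms $dx^1,\dots,dx^d$ and $\cos(nx^2)\,dx^1$, $n\ge1$. For $d=2$ and $d=3$ we have $\mathcal H_1\neq\mathcal F_1$.
\end{theorem}

Thus the theorem of Le Jan and Qian follows from Theorem \ref{main}, in a stronger form. We do not determine the best rate obtainable from three or more levels, and our error bounds are in $L^2$ rather than uniform in time.

To see where (\ref{Phi}) comes from, imagine a path $X$ in a Hilbert space with exactly orthogonal increments, so that $X_s^TX_t=s\wedge t$. Write $J(f)=\int_0^1f\,dX$. Then $LJ(f)=J(\int_0^{\cdot}f)$, so $L$ acts as integration and $e^{-tL^{-1}}$ acts as translation by $t$. The latter sends $x=J(1)$ to $J(1_{[t,1]})=X_1-X_t$, which is (\ref{Phi}).

The increments of a martingale are only nearly orthogonal, and $L^{-1}$ is very sensitive to the discrepancy. The proof of Theorem \ref{main} runs as follows. We take the Laplace transform of (\ref{Phi}), which is a resolvent of $L$, and follow it as the path grows. Identity (\ref{shuffle}) gives bounds on the resolvent that hold for every path. It\^o's formula then leads to a closed system, whose central object is the characteristic function $\Theta$ attached by Liv\v sic to a matrix with real part of rank one \cite{BL}. For the integration operator on $[0,t]$ this function is $e^{-zt}$, and we show that $\Theta$ stays close to it for frequencies up to order $\eps^{-1/2}$. One term in the system resists a direct estimate at the right order. It is holomorphic in the Laplace variable and has a small real part, so it is small on average over frequencies.

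\section{Some algebraic and stochastic facts}

We write $A^T$ for the transpose and $A^*$ for the conjugate transpose, $\|A\|$ for the operator norm and $\|A\|_2$ for the Hilbert--Schmidt norm. For $(x,L)\in\Gamma$ and $\re z>0$, define
\begin{equation}\label{defs}
\begin{gathered}
G=(I+zL)^{-1},\qquad N=LG,\qquad \tau=\tr N,\\
y=Gx,\qquad u=G^Tx,\qquad\Theta=1-z\,x^TGx .
\end{gathered}
\end{equation}
Note that $G=I-zN$.

\begin{lemma}\label{apriori}
The matrix $I+zL$ is invertible when $\re z>0$. If $\re z\ge1$, then
\[
\|G\|\le|z|,\qquad|\Theta|\le1,\qquad|y|^2\le\tfrac12,\qquad|u|^2\le\tfrac12,
\]
and $N+N^*\ge2N^*N$. In particular $\|N\|_2^2\le\re\tau$.
\end{lemma}

\begin{proof}
Let $\eta=\re z$. By (\ref{shuffle}), for every $v\in\mathbb C^d$,
\begin{equation}\label{accretive}
2\re\, v^*(z^{-1}I+L)v=\frac{2\eta}{|z|^2}|v|^2+|x^Tv|^2 .
\end{equation}
This gives invertibility and $\|G\|\le|z|/\eta$. Take $v=y$, so that $(z^{-1}I+L)v=x/z$, and multiply (\ref{accretive}) by $|z|^2$. Since $z\,x^Ty=1-\Theta$, we obtain
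\[
2\eta|y|^2=2\re(1-\Theta)-|1-\Theta|^2=1-|\Theta|^2 .
\]
Replacing $L$ by $L^T$ gives the same identity for $u$. Finally,
\[
N+N^*=G^*\big[(I+\bar zL^T)L+L^T(I+zL)\big]G=G^*\big[xx^T+2\eta L^TL\big]G\ge2\eta N^*N,
\]
and the last assertion follows by taking traces.
\end{proof}

\begin{lemma}\label{laplace}
For $(x,L)\in\Gamma$ and $\re z>0$,
\[
\int_0^\infty e^{-zt}\Phi_t\,dt=\frac{y(z)}z .
\]
The map $(x,L)\mapsto\Phi$ is continuous from $\Gamma$ to $L^2([0,1];\R^d)$.
\end{lemma}

\begin{proof}
On $(\ker L)^\perp$ we have $v^TL^{-1}v=\frac12(x^TL^{-1}v)^2\ge0$. So $e^{-tL^{-1}}$ is a contraction and $\Phi$ is bounded. Its Laplace transform is
\[
z^{-1}x-(zI+L^{-1})^{-1}x=z^{-1}(I-zN)x=z^{-1}y .
\]
For each $z$ with $\re z=1$, the vector $y(z)$ is continuous in $(x,L)$ and bounded by $1$. Plancherel's theorem and dominated convergence show that $\Phi$ depends continuously on $(x,L)$ in $L^2(e^{-2t}dt)$.
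\end{proof}

Now let $X$ be a continuous local martingale with $X_0=0$ and $d\langle X\rangle_t=a_t\,dt$, and put $L_t=\int_0^t\circ dX_s\,X_s^T$. Then $(X_t,L_t)\in\Gamma$. We evaluate the quantities (\ref{defs}) at this pair and regard them as processes. They start from $y_0=0$, $\Theta_0=1$ and $\tau_0=0$. We also put
\[
\phi_t(z)=\tr\big(N_t(z)\,a_t\big).
\]

\begin{lemma}\label{ito}
For fixed $z$ with $\re z>0$, the following It\^o equations hold:
\begin{align}
dy&=\Theta G\,dX-\tfrac z2\,Ga(y+2\Theta u)\,dt,\label{dy}\\
d\Theta&=-z(y+\Theta u)^TdX-z(\tr a)\Theta\,dt\notag\\
&\qquad+z^2\big[\Theta\phi+\tfrac12(y+2\Theta u)^Tau\big]dt,\label{dTheta}\\
d\tau&=u^TG\,dX+\big[\tfrac12\tr(G^2a)-z\,u^TGau\big]dt.\label{dtau}
\end{align}
\end{lemma}

\begin{proof}
For $h\in\R^d$, let $\partial_h$ be the vector field given by $\partial_hx=h$ and $\partial_hL=hx^T$. The pair $(X,L)$ solves the Stratonovich equation driven by $X$ along these fields. Write $a=\sum hh^T$ as a finite sum. Then, for a smooth function $F(x,L)$, the martingale part of $dF$ is $\partial_hF$ with $h$ replaced by $dX$, and the drift is $\frac12\sum\partial_h^2F\,dt$.

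Differentiating the inverse gives $\partial_hG=-zGh\,u^T$. Since $z\,u^Tx=1-\Theta$ and $N=(I-G)/z$, it follows that
\begin{gather*}
\partial_hy=\Theta Gh,\qquad\partial_hu=G^Th-z(u^Th)u,\\
\partial_h\Theta=-z(y+\Theta u)^Th,\qquad\partial_h\tau=u^TGh .
\end{gather*}
Differentiating once more,
\begin{align*}
\partial_h^2y&=-zG\,hh^T(y+2\Theta u),\\
\partial_h^2\Theta&=-2z\Theta\,h^TGh+z^2(y+2\Theta u)^Thh^Tu,\\
\partial_h^2\tau&=h^TG^2h-2z\,u^TG\,hh^Tu .
\end{align*}
It remains to sum over $h$ and to use $\tr(Ga)=\tr a-z\phi$.
\end{proof}

\section{Approximating martingale paths}

In this section we prove Theorem \ref{main}. Let
\[
X_t=M_{\gamma_t},\qquad\gamma_t=\inf\{s:\kappa_s>t\}\wedge1 .
\]
Since $M$ is constant on every interval on which $\kappa$ is constant, $X$ is a continuous martingale in the time-changed filtration, and $X_{\kappa_s}=M_s$. It is constant after time $\kappa_1\le1$, and $(X_1,L_1)$ is the pair (\ref{xL}). Its bracket has a predictable density $a$ with
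\begin{equation}\label{a}
0\le a_t\le\eps I,\qquad\tr a_t=1_{\{t<\kappa_1\}} .
\end{equation}

Put $\Omega=\eps^{-1/2}\ge1$, and let $\mathcal D$ be the half-disc
\[
\mathcal D=\{z:\re z\ge1,\ |z-1|\le2\Omega\}.
\]
We abbreviate $\delta=\eps|z|^2$, so that $\delta\le9$ on $\mathcal D$. For fixed $z\in\mathcal D$, Lemma \ref{apriori} and (\ref{a}) show that all the integrands in Lemma \ref{ito} are bounded. The stochastic integrals are therefore square integrable martingales.

\begin{lemma}\label{ltau}
For $z\in\mathcal D$ and $t\le1$ we have $E|\tau_t(z)|^2\le C$.
\end{lemma}

\begin{proof}
We have $G=I-zN$, $\|a^{1/2}\|_2\le1$ and $\|N\|_2^2\le|\tau|$. Hence both $\|Ga^{1/2}\|_2$ and $\|a^{1/2}G\|_2$ are at most $1+\sqrt{\delta|\tau|}$, and so
\[
\tfrac12|\tr(G^2a)|\le1+\delta|\tau| .
\]
By Lemma \ref{apriori} we also have $|z\,u^TGau|\le\delta/2$ and $|a^{1/2}G^Tu|^2\le\delta/2$. Equation (\ref{dtau}) now gives
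\[
E|\tau_t|^2\le C+C\int_0^tE|\tau_s|^2ds,
\]
and Gronwall's lemma applies.
\end{proof}

The term $\phi$ in (\ref{dTheta}) needs more care. The immediate bound $|\phi|\le\|N\|_2\|a\|_2$ is of order $\sqrt\eps$, whereas we need order $\eps$. We obtain this after averaging over frequencies.

\begin{lemma}\label{lphi}
For $t\le1$,
\[
E\int_{-\Omega}^{\Omega}|\phi_t(1+i\omega)|^2d\omega\le C\eps^2\Omega .
\]
\end{lemma}

\begin{proof}
Fix $t$ and a sample path. The function $\phi=\phi_t$ is holomorphic for $\re z>0$ and real for real $z$. On $\mathcal D$ the matrix $N+N^*$ is nonnegative, so (\ref{a}) gives
\begin{equation}\label{realpart}
0\le\re\phi=\tfrac12\tr\big((N+N^*)a\big)\le\eps\re\tau .
\end{equation}
Let $\mu$ be the harmonic measure on $\partial\mathcal D$ seen from the real point $z_0=1+\Omega$. The mean value property for $\phi^2$ yields
\[
\int\big[(\re\phi)^2-(\im\phi)^2\big]d\mu=\phi(z_0)^2\ge0 .
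\]
Together with (\ref{realpart}), this shows that $\int|\phi|^2d\mu\le2\eps^2\int|\tau|^2d\mu$. By Lemma \ref{ltau}, the expectation of the right-hand side is at most $C\eps^2$.

The pair $(\mathcal D,z_0)$ is a translate of a fixed configuration dilated by $\Omega$. Hence $\mu$ has density at least $c/\Omega$ on the segment $\{1+i\omega:|\omega|\le\Omega\}$, which stays away from the corners. The lemma follows.
\end{proof}

We can now compare the resolvent with the Laplace transform of the path. Put
\[
r(z)=y_1(z)-\int_0^1e^{-zt}\,dX_t .
\]

\begin{lemma}\label{lr}
Let $z=1+i\omega$. Then $E|r(z)|^2\le2$. If $|\omega|\le\Omega$, then
\[
E|r(z)|^2\le C\eps|z|^2+C|z|^4\int_0^1E|\phi_t(z)|^2dt .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|y_1|^2\le\frac12$ and $E|\int_0^1e^{-zt}dX_t|^2\le\frac12$.

For the second, let $e_t=\exp(-z(t\wedge\kappa_1))$ and $D_t=\Theta_t-e_t$. Then $de=-z(\tr a)e\,dt$ and $e^{-1}\le|e_t|\le1$. By (\ref{dTheta}),
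\[
d(D/e)=e_t^{-1}\Big\{-z(y+\Theta u)^TdX+z^2\Theta\phi\,dt+\tfrac{z^2}2(y+2\Theta u)^Tau\,dt\Big\},
\]
where $D/e$ denotes the process $D_t/e_t$. Lemma \ref{apriori} gives
\[
|z|^2\,|a^{1/2}(y+\Theta u)|^2\le2\delta,\qquad\big|\tfrac{z^2}2(y+2\Theta u)^Tau\big|\le\delta .
\]
Since $D_0=0$ and $\delta^2\le9\delta$, we conclude that
\begin{equation}\label{D}
\sup_{t\le1}E|D_t|^2\le C\delta+C|z|^4\int_0^1E|\phi_s|^2ds .
\end{equation}

The process $X$ is constant after $\kappa_1$, so $\int_0^1e^{-zt}dX_t=\int_0^1e_t\,dX_t$. Moreover $\Theta_tG_t-e_tI=D_tI-z\Theta_tN_t$. Hence (\ref{dy}) gives
\[
r(z)=\int_0^1(DI-z\Theta N)\,dX-\frac z2\int_0^1Ga(y+2\Theta u)\,dt .
\]
The last term has norm at most $2\delta$, by Lemma \ref{apriori}. For the stochastic integral we use
\[
\|(DI-z\Theta N)a^{1/2}\|_2^2\le2|D|^2+2\delta\|N\|_2^2\le2|D|^2+2\delta|\tau| .
\]
The claim now follows from It\^o's isometry, (\ref{D}) and Lemma \ref{ltau}.
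\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Laplace transform of $X$ on $[0,\infty)$ is $z^{-1}\int_0^1e^{-zt}dX_t$. By Lemma \ref{laplace}, that of $\Phi-X$ is $r(z)/z$. Plancherel's theorem gives
\[
E\int_0^\infty e^{-2t}|\Phi_t-X_t|^2dt=\frac1{2\pi}\int_{\R}\frac{E|r(1+i\omega)|^2}{1+\omega^2}\,d\omega .
\]
By Lemma \ref{lr}, the range $|\omega|>\Omega$ contributes at most $C/\Omega$. On the range $|\omega|\le\Omega$ we have $|z|^2\le2\Omega^2$, and Lemmas \ref{lr} and \ref{lphi} bound the contribution by
\[
C\eps\Omega+C\Omega^2\cdot\eps^2\Omega .
\]
Each of these three terms is $C\sqrt\eps$. Finally,
\[
\int_0^1|M_s-\Phi_{\kappa_s}|^2d\kappa_s=\int_0^{\kappa_1}|X_t-\Phi_t|^2dt
\]
and $\kappa_1\le1$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{lower}: the error cannot be improved}

The upper bound is Theorem \ref{main} for $M=W/\sqrt d$, with $\eps=1/d$ and $\kappa_t=t$. For the lower bound we exhibit, at each frequency beyond $\sqrt d$, a reflection which preserves $(W_1,L)$ and changes the Wiener measure only moderately.

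We use a Fourier series for the area, a device which goes back to L\'evy \cite{Levy}. For $k\ge1$ let $\omega_k=(2k-1)\pi$ and
\begin{equation}\label{xi}
\xi_k=\int_0^1e^{i\omega_kt}\,dW_t=-i\omega_k\int_0^1\big(W_t-\tfrac12W_1\big)e^{i\omega_kt}\,dt .
\end{equation}
The functions $e^{\pm i\omega_kt}$ are orthonormal on $[0,1]$. So the $\xi_k$ are independent Gaussian vectors in $\mathbb C^d=\R^{2d}$, with mean zero and covariance $\frac12I$. Since $\operatorname{sgn}(t)=4\sum_k\omega_k^{-1}\sin(\omega_kt)$ in $L^2(-1,1)$, we have, with convergence in mean square,
\begin{equation}\label{series}
W_1=4\sum_{k\ge1}\frac{\im\xi_k}{\omega_k},\qquad L-L^T=4\sum_{k\ge1}\frac{\im(\xi_k\xi_k^*)}{\omega_k}.
\end{equation}

Fix $k\ge\sqrt d$. Write $p=\omega_k$ and $q=\omega_{k+1}$, and put
\[
U=\frac{\xi_k}p+\frac{\xi_{k+1}}q,\qquad Q=\xi_k-\xi_{k+1}.
\]
Expanding the products shows that
\[
\frac{\xi_k\xi_k^*}p+\frac{\xi_{k+1}\xi_{k+1}^*}q=\frac{pq\,UU^*+QQ^*}{p+q}.
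\]
Let $\mathcal A$ be the $\sigma$-algebra generated by $U$ and the $\xi_l$ with $l\ne k,k+1$. By (\ref{series}) and (\ref{shuffle}), the pair $(W_1,L)$ is measurable with respect to $\mathcal A$ and $QQ^*$. Given $\mathcal A$, it is therefore an even function of $Q$.

Conditionally on $\mathcal A$, the vector $Q$ is Gaussian with covariance $\frac12\sigma^2I$ and a mean $m$ proportional to $U$. The regression formulas give
\[
E|m|^2=\theta d,\qquad\sigma^2=2-\theta,\qquad\text{where }\ \theta=\frac{(q-p)^2}{p^2+q^2}\le\frac1{2k^2}.
\]
Thus $\sigma^2\ge1$, and $|m|\le1$ with probability at least $\frac12$.

Let $g_m$ be the conditional density of $Q$, and let $h$ be any even function. Changing $v$ to $-v$ in half of the integral, and using $|v-h|^2+|v+h|^2\ge2|v|^2$, we get
\[
\int|v-h(v)|^2g_m(v)\,dv\ge\int|v|^2\min\big(g_m(v),g_{-m}(v)\big)\,dv .
\]
Keep only the contribution to $|v|^2$ of $2d-1$ real directions orthogonal to $m$. If $\zeta$ denotes a standard normal variable, the right-hand side is then at least
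\[
(2d-1)\,\sigma^2\,P\{\zeta>\sqrt2\,|m|/\sigma\},
\]
which is at least $d\,P\{\zeta>\sqrt2\}$ when $|m|\le1$. Hence every function $\widehat Q$ of $(W_1,L)$ satisfies
\begin{equation}\label{Q}
E|Q-\widehat Q|^2\ge c\,d .
\end{equation}

Now let $\widehat W$ be as in the theorem; we may assume that its error is finite. Define $\widehat\xi_k$ by the last expression in (\ref{xi}), with $\widehat W_t$ in place of $W_t$ and with the term $\frac12W_1$ unchanged. By the inequalities of Bessel and Cauchy--Schwarz,
\[
\int_0^1|W_t-\widehat W_t|^2dt\ge\sum_{k\ge1}\frac{|\xi_k-\widehat\xi_k|^2}{\omega_k^2}
\ge\sum_{k\text{ odd}}\frac{|(\xi_k-\xi_{k+1})-(\widehat\xi_k-\widehat\xi_{k+1})|^2}{\omega_k^2+\omega_{k+1}^2}.
\]
By (\ref{Q}), the expectation is at least $c\,d\sum k^{-2}$, the sum being over odd $k\ge\sqrt d$. This is at least $c\sqrt d$, as required.

\section{Proof of Theorems \ref{infinite} and \ref{fixed}: using the areas}

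\begin{proof}[Proof of Theorem \ref{infinite}]
Let $\mathcal G$ be the complete $\sigma$-algebra generated by the first two levels. It is contained in the one generated by the paths. For the converse, fix $i$ and $f\in C_c^\infty(0,1)$. By continuity of the paths, it is enough to show that $\int_0^1B^i_tf(t)\,dt$ is $\mathcal G$-measurable.

For large $d$, the martingale $M=d^{-1/2}(B^1,\dots,B^d)$ satisfies the hypotheses of Theorem \ref{main} with $\kappa_t=t$ and $\eps=\lambda_d/d$. Put
\[
U_t=\int_0^tB^i_s\,dM_s,\qquad V_t=\int_0^tf(s)\,dM_s .
\]
The following two vectors are $\mathcal G$-measurable:
\[
\widehat U=\int_0^1B^i_t\circ dM_t=U_1+\tfrac12\langle B^i,M\rangle_1,\qquad\widehat V=-\int_0^1f'(t)\,\Phi_t\,dt .
\]
The Kunita--Watanabe inequality, applied to $v^TM$ for unit vectors $v$, gives $|\widehat U-U_1|\le\sqrt\eps$. Since $V_1=-\int_0^1f'(t)M_t\,dt$, Theorem \ref{main} gives $E|\widehat V-V_1|^2\le C_f\sqrt\eps$.

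On the other hand, by It\^o's formula,
\[
U_1^TV_1=\int_0^1B^i_tf(t)\,dt+\int_0^1\big(B^i_tV_t+f(t)U_t\big)^TdM_t .
\]
The fourth moments of $|U_t|$ and $|V_t|$ are bounded uniformly in $t$ and $d$, by Burkholder's inequality. So the last integral has variance at most $C_f\eps$. Letting $d\to\infty$, we find that $\widehat U^T\widehat V$ converges in $L^1$ to $\int_0^1B^i_tf(t)\,dt$.
\end{proof}

In a fixed dimension, Le Jan and Qian use one-forms with small supports to list the cells visited by the path. We use rapidly oscillating one-forms instead, whose integrals supply the missing dimensions.

\medskip
\begin{proof}[Proof that $\mathcal H_2=\mathcal F_1$]
Fix $m\ge1$ and put $\ell=d+m$. For $n\ge1$, let $Z^n$ be the martingale in $\R^\ell$ whose coordinates are $W^1,\dots,W^d$ and
\[
\sqrt2\int_0^t\cos(jnW^2_s)\,dW^1_s,\qquad j=1,\dots,m .
\]
These It\^o integrals are also Stratonovich integrals, because $W^1$ and $W^2$ are independent. The first two levels $(Z^n_1,L^n)$ of $Z^n$ are therefore integrals of length at most two of the forms listed in the theorem.

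The occupation measure of $W^2$ on $[0,t]$ has a density. By the Riemann--Lebesgue lemma, $\int_0^t\cos(jnW^2_s)\,ds\to0$ almost surely as $n\to\infty$, for every integer $j\ne0$. It follows that $\langle Z^n\rangle_t\to tI$ for each $t$. Continuous martingales starting at $0$ with this property converge in law to a Brownian motion \cite[Theorem 7.1.4]{EK}; we call it $Z$.

The brackets of $Z^n$ have uniformly bounded densities. Hence the It\^o integral $\int_0^1dZ^n(Z^n)^T$ differs from its Riemann sum of mesh $1/k$ by $O(k^{-1/2})$ in $L^2$, uniformly in $n$. Consequently $(Z^n,L^n)$ converges in law to $Z$ together with its own second level.

Let $\widehat W^n$ consist of the first $d$ coordinates of
\[
t\mapsto\sqrt\ell\;\Phi_t\big(Z^n_1/\sqrt\ell,\ L^n/\ell\big).
\]
This is an $\mathcal H_2$-measurable element of $L^2[0,1]$. The map $\Phi$ is continuous by Lemma \ref{laplace}, and it commutes with permutations of the coordinates. The error in Theorem \ref{lower} is thus shared equally by the $\ell$ coordinates of $Z$, and we obtain
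\[
\lim_{n\to\infty}E\Big[1\wedge\int_0^1|W_t-\widehat W^n_t|^2dt\Big]\le\frac{C\,d}{\sqrt{d+m}} .
\]
Since $m$ is arbitrary, $W$ is a limit in probability of $\mathcal H_2$-measurable elements of $L^2[0,1]$. As its paths are continuous, every $W_t$ with $t\le1$ is $\mathcal H_2$-measurable.
\end{proof}

For the last assertion we need the standard moment bound behind the construction of intersection local time \cite[Section 2.2]{XChen}. Let $B,B'$ be independent Brownian motions in $\R^d$ with $d\le3$, and let $p_\eta$ be the heat kernel. Then
\begin{equation}\label{ilt}
\sup_{0<\eta<1}E\Big(\int_0^1\!\!\int_0^1p_\eta(B_s-B'_t)\,ds\,dt\Big)^4<\infty .
\end{equation}

\begin{proof}[Proof that $\mathcal H_1\ne\mathcal F_1$ for $d=2,3$]
We work with the Wiener measure $P$ on paths $w$ indexed by $[0,1]$. Suppose that $\mathcal H_1=\mathcal F_1$. Then there are smooth forms $\alpha_n$, Borel versions $I_n$ of $\int_0^1\alpha_n(\circ dw)$, and a Borel map $F$ such that
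\begin{equation}\label{F}
w=F\big(I_1(w),I_2(w),\dots\big)\qquad\text{for $P$-almost every } w .
\end{equation}

For $r\in[\frac16,\frac15]^4$ put $t_j=r_1+\dots+r_j$. These four times cut $w$ into five pieces. Let $q_r$ be the density at $0$ of the nondegenerate Gaussian vector $(w_{t_3}-w_{t_1},\,w_{t_4}-w_{t_2})$, and let $P_r$ be the law of $w$ given that this vector vanishes. Consider the nonzero finite measure
\[
\nu(dr,dw)=q_r\,dr\,P_r(dw).
\]
It is the weak limit, as $\eta\to0$, of the measures
\[
p_\eta(w_{t_3}-w_{t_1})\,p_\eta(w_{t_4}-w_{t_2})\,dr\,P(dw).
\]
The map $r\mapsto(t_j)$ has Jacobian one, and $t_1<\frac13<t_3$, $t_2<\frac12<t_4$. So the path marginals of these measures have densities bounded by a product of two variables of the kind in (\ref{ilt}). These densities are bounded in $L^2(P)$, and hence the path marginal of $\nu$ is absolutely continuous with respect to $P$.

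Under $P_r$, the second and fourth pieces both run from $w_{t_1}$ to $w_{t_2}$. Let $w'$ be the path obtained by traversing them in the opposite order, and let $r'$ be $r$ with $r_2$ and $r_4$ exchanged. The conditioning says that the increments of the pieces satisfy $\Delta_2=\Delta_4=-\Delta_3$, which is symmetric under the exchange. Therefore $(r,w)\mapsto(r',w')$ preserves $\nu$. Given the increments, the two pieces are independent Brownian bridges, so $w'\ne w$ almost everywhere.

Under $P_r$ the path is a semimartingale. The trapezoidal sums for $\int\alpha_n(\circ dw)$ therefore have the same limit in probability along any deterministic sequence of partitions with vanishing mesh. Along the dyadic partitions this limit is $I_n(w)$, $\nu$-almost everywhere, by absolute continuity. Along the partitions which divide each of the five pieces into $k$ equal parts, the sums for $w$ and for $w'$ coincide. Hence $I_n(w)=I_n(w')$ for all $n$, $\nu$-almost everywhere.

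By absolute continuity and invariance, (\ref{F}) holds $\nu$-almost everywhere for both $w$ and $w'$. This forces $w=w'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Boedihardjo and X. Geng, \emph{The uniqueness of signature problem in the non-Markov setting}, Stochastic Process. Appl. 125 (2015), 4674--4701.

\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, \emph{The signature of a rough path: uniqueness}, Adv. Math. 293 (2016), 720--737.

\bibitem{BL} M. S. Brodski\u{\i} and M. S. Liv\v sic, \emph{Spectral analysis of non-self-adjoint operators and intermediate systems}, Uspekhi Mat. Nauk 13 (1958), no.~1, 3--85.

\bibitem{CL} J. Chang and T. Lyons, \emph{Insertion algorithm for inverting the signature of a path}, arXiv:1907.08423.

\bibitem{Chen} K. T. Chen, \emph{Integration of paths: a faithful representation of paths by noncommutative formal power series}, Trans. Amer. Math. Soc. 89 (1958), 395--407.

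\bibitem{XChen} X. Chen, \emph{Random Walk Intersections: Large Deviations and Related Topics}, Mathematical Surveys and Monographs 157, Amer. Math. Soc., 2010.

\bibitem{DO} D. Dela Cruz and H. Oberhauser, \emph{The singular values of L\'evy's area matrix}, arXiv:2606.08928.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Geng} X. Geng, \emph{Reconstruction for the signature of a rough path}, Proc. Lond. Math. Soc. 114 (2017), 495--526.

\bibitem{GQ} X. Geng and Z. Qian, \emph{On an inversion theorem for Stratonovich's signatures of multidimensional diffusion paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 429--447.

\bibitem{HL} B. Hambly and T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. 171 (2010), 109--167.

\bibitem{LQ} Y. Le Jan and Z. Qian, \emph{Stratonovich's signatures of Brownian motion determine Brownian sample paths}, Probab. Theory Related Fields 157 (2013), 209--223. Numbering follows arXiv:1102.3601.

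\bibitem{Levy} P. L\'evy, \emph{Wiener's random function, and other Laplacian random functions}, Proc. Second Berkeley Symposium on Mathematical Statistics and Probability, 1951, 171--187.

\bibitem{LX} T. Lyons and W. Xu, \emph{Inverting the signature of a path}, J. Eur. Math. Soc. 20 (2018), 1655--1687.

\bibitem{PSS} M. Pfeffer, A. Seigal and B. Sturmfels, \emph{Learning paths from signature tensors}, SIAM J. Matrix Anal. Appl. 40 (2019), 394--416.

\end{thebibliography}

\end{document}
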